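# A short proof of bootstrap consistency for semiparametric M-estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Huang (2010) proved that the exchangeably weighted bootstrap consistently estimates the law of a semiparametric M-estimator, even when the nuisance parameter is not estimable at rate $\sqrt n$. We give a short, elementary proof. The theorem needs only a crude bound on the bootstrap empirical process, one that loses a factor $n^{1/4}$. That bound follows by sorting the weights and summing by parts, with no moment estimate for any supremum. The proof also removes the envelope tail condition, the Donsker condition and the $L_{2,1}$ condition on the weights.

## 1. Introduction

### Previous results

Limit theory for the exchangeably weighted bootstrap is due to Mason and Newton [11] and Præstgaard and Wellner [12]. Wellner and Zhan [16] treated infinite-dimensional Z-estimators at rate $\sqrt n$. Ma and Kosorok [10] allowed slower nuisance rates for i.i.d. weights. Theorem 1 of Cheng and Huang [3] covers exchangeable weights, including Efron's, and every nuisance rate $n^{-\gamma}$ with $1/4<\gamma\le 1/2$.

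The core of their proof, Lemma 2 of [3], transfers a modulus of continuity from the empirical process to the bootstrap process with no loss of rate. It uses:

- symmetrization and the multiplier inequality of [16];
- the Hoffmann-Jørgensen inequality, to turn bounds in probability into bounds in expectation;
- estimates for the expected maxima of the weights and of the envelope;
- the bootstrap Donsker theorem of [12].

The rest of their proof invokes the known asymptotic normality of the original estimator and a permutation central limit theorem.

I know of no simpler proof in this generality. Han and Wellner [5] give a sharper multiplier inequality, which can also trade rate for integrability of the weights, but its input is still a bound on expected suprema. Cheng [2] takes distributional consistency as an input to prove moment consistency. Tang and Westling [13] give general conditions for asymptotically linear estimators, but do not cover general exchangeable weights. Lin and Han [9] treat the weights of [3] for cross-fitted estimators whose nuisance estimate is not refitted.

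### What is new

The nuisance error is $o_p(n^{-1/4})$, so we can afford to lose a factor $n^{1/4}$ in the transfer. Lemma 1 below proves this weaker transfer directly in probability, using only $\sum_i W_i^2=O_p(n)$. It replaces all four items listed above. One linearization then handles the original and the bootstrap estimator together. Beyond basic facts about convergence in distribution, the only limit theorem needed is Lindeberg's.

The resulting theorem contains Theorem 1 of [3] and has weaker hypotheses. It omits their conditions SB1 (envelope tail), SB2 (Donsker property), W3 ($L_{2,1}$ bound) and $M(P)$ (measurability of function classes).

The individual devices are classical. Sorting and summation by parts underlie the usual multiplier inequality [15, Section 2.9] and the contraction principle [8, Chapter 4]. The first-passage argument is Ottaviani's. Section 3.3 uses Hoeffding's device of two independent copies [6] (see also [1]), combined with conditioning on the weights as in Dümbgen, Samworth and Schuhmacher [4]. The contribution here is Lemma 1 and the observation that it suffices.

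## 2. The theorem

Let $X_1,X_2,\dots$ be i.i.d. with law $P$, realized as coordinate projections. The weights $W=(W_1,\dots,W_n)$, whose law may depend on $n$, are defined on an independent factor of a product space.

We write $\Pr$ for the joint law and $P_W$ for probability over the weights with the data fixed. The symbols $O_p$ and $o_p$ refer to $\Pr$, and $O_p(R_n)$ means $R_nO_p(1)$. As in [3, Appendix A.1], the estimators and their errors are taken to be measurable, so that Fubini's theorem applies to them. Suprema over function classes need not be measurable, and for them $\Pr$ means outer probability.

Let $|\cdot|$ be the Euclidean norm, let $\|Q\|_{\mathcal F}=\sup_{f\in\mathcal F}|Qf|$, and put
$$
\mathbb P_n=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad
\mathbb P_n^*=\frac1n\sum_{i=1}^nW_i\delta_{X_i},
$$
$$
\mathbb G_n=\sqrt n(\mathbb P_n-P),\qquad
\mathbb G_n^*=\sqrt n(\mathbb P_n^*-\mathbb P_n).
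$$

Let $\psi_{\theta,\eta}$ be integrable $\mathbb R^d$-valued functions, indexed by $\theta\in\Theta\subset\mathbb R^d$ and by $\eta$ in a subset of a normed space. In [3], $\psi_{\theta,\eta}$ is the projected score $\widetilde m(\theta,\eta)$. Let $(\theta_0,\eta_0)$ be the true value, and define
$$
\psi_0=\psi_{\theta_0,\eta_0},\qquad \rho(\theta,\eta)=|\theta-\theta_0|+\|\eta-\eta_0\|,
$$
$$
\mathcal F(\delta)=\Big\{\frac{\psi_{\theta,\eta}-\psi_0}{\rho(\theta,\eta)}:\ 0<\rho(\theta,\eta)\le\delta\Big\}.
$$
The estimator $(\hat\theta,\hat\eta)$ depends on the data. The bootstrap estimator $(\hat\theta^*,\hat\eta^*)$ depends on the data and the weights. We assume the following.

**H1 (smoothness).** $P\psi_0=0$, the matrix $B=P\psi_0\psi_0^\top$ is finite and nonsingular, and for some nonsingular matrix $A$,
$$
P\psi_{\theta,\eta}=A(\theta-\theta_0)+O\big(\rho(\theta,\eta)^2\big)\quad\text{as }\rho(\theta,\eta)\to0 .
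$$

**H2 (equicontinuity).** $\|\mathbb G_n\|_{\mathcal F(\delta_n)}=O_p(1)$ for every deterministic sequence $\delta_n\to0$.

**H3 (estimators).** For $(\tilde\theta,\tilde\eta,Q_n)$ equal to each of $(\hat\theta,\hat\eta,\mathbb P_n)$ and $(\hat\theta^*,\hat\eta^*,\mathbb P_n^*)$,
$$
\tilde\theta-\theta_0=o_p(1),\qquad
\|\tilde\eta-\eta_0\|=O_p(|\tilde\theta-\theta_0|)+o_p(n^{-1/4}),\qquad
Q_n\psi_{\tilde\theta,\tilde\eta}=o_p(n^{-1/2}).
$$

**H4 (weights).** The weights are exchangeable, nonnegative and sum to $n$. For some $c>0$,
$$
\frac1n\sum_{i=1}^n(W_i-1)^2=c^2+o_p(1),\qquad \max_iW_i=o_p(\sqrt n).
$$

Put $\Sigma=A^{-1}B(A^{-1})^\top$ and $T_n=(\sqrt n/c)(\hat\theta^*-\hat\theta)$. Let $\Phi$ be the distribution function of $N(0,\Sigma)$. Inequalities between vectors are componentwise.

**Theorem.** *Under H1–H4:*

(a) $\hat\theta^*-\theta_0=O_p(n^{-1/2})$;

(b) $\sqrt n(\hat\theta^*-\hat\theta)=-A^{-1}\mathbb G_n^*\psi_0+o_p(1)$;

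(c) $\sup_{x\in\mathbb R^d}|P_W(T_n\le x)-\Phi(x)|=o_p(1)$;

(d) $\sup_{x\in\mathbb R^d}|P_W(T_n\le x)-\Pr(\sqrt n(\hat\theta-\theta_0)\le x)|=o_p(1)$.

These are the four conclusions (27)–(30) of [3, Theorem 1]. Section 4 checks that the hypotheses there imply H1–H4.

## 3. Proof

### 3.1 A crude bound for weighted sums

Put $Z_i=\delta_{X_i}-P$ and $S_k=Z_1+\dots+Z_k$.

**Lemma 1.** *Assume H2. Let $W$ be nonnegative and independent of the data, with $|W|=O_p(\sqrt n)$. Then for every $\delta_n\to0$,*
$$
\Big\|\sum_{i=1}^nW_iZ_i\Big\|_{\mathcal F(\delta_n)}=O_p(n^{3/4}).
$$

*Proof.* Write $\|\cdot\|$ for $\|\cdot\|_{\mathcal F(\delta_n)}$. Put $M_\ell=\max_{k\le\ell}\|S_k\|$ and $r=\lfloor\sqrt n\rfloor$.

Relabel the pairs $(W_i,X_i)$, $i\le n$, so that $W_1\ge\dots\ge W_n$. The permutation depends only on $W$, so the relabelled observations are still i.i.d. with law $P$. Set $W_{n+1}=0$. Summation by parts, followed by the bound $kW_k^2\le|W|^2$, gives
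$$
\begin{aligned}
\Big\|\sum_{i=1}^nW_iZ_i\Big\|
&=\Big\|\sum_{k=1}^n(W_k-W_{k+1})S_k\Big\|\\
&\le W_1M_r+W_{r+1}M_n
\ \le\ |W|\,\big(M_r+n^{-1/4}M_n\big).
\end{aligned}\tag{1}
$$
It therefore suffices to show that $M_\ell=O_p(\sqrt\ell)$ for $\ell=r$ and for $\ell=n$.

Fix $\varepsilon\in(0,1/2)$. The sequence $\delta_j'=\sup_{m\ge j/2}\delta_m$ tends to zero, and $\mathcal F(\delta_n)\subset\mathcal F(\delta_j')$ whenever $j\le2n$. Applying H2 to $(\delta'_j)$, we find a constant $K$ such that, for all large $n$,
$$
\Pr(\|S_j\|>K\sqrt j)\le\varepsilon\qquad\text{for } r\le j\le2n.\tag{2}
$$

Let $\ell\in\{r,n\}$ and $t=K\sqrt{2\ell}$. For $k\le\ell$, let $E_k$ be the event that $k$ is the first index with $\|S_k\|>2t$. The increment $S_{2\ell}-S_k$ is independent of $E_k$ and has between $\ell$ and $2\ell$ terms. By (2), its norm is at most $t$ with probability at least $1-\varepsilon$. If this happens and $E_k$ occurs, then $\|S_{2\ell}\|>t$. Summing over the disjoint events $E_k$ gives
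$$
(1-\varepsilon)\Pr(M_\ell>2t)\le\Pr(\|S_{2\ell}\|>t)\le\varepsilon .
$$
Hence $\Pr(M_\ell>3K\sqrt\ell)\le2\varepsilon$, as required. ∎

If the suprema are not measurable, replace each $\|S_j-S_k\|$, $0\le k<j$, by its measurable cover (with $S_0=0$). The cover can be taken to depend only on $X_{k+1},\dots,X_j$, and covers obey the triangle inequality almost surely [15, Section 1.2]. The proof is then unchanged, and the right side of (1) is measurable.

### 3.2 Linearization: proof of (a) and (b)

Put
$$
\alpha=|\hat\theta^*-\theta_0|,\qquad \rho=\rho(\hat\theta^*,\hat\eta^*),\qquad \hat\psi=\psi_{\hat\theta^*,\hat\eta^*}.
$$
By H3, $\alpha=o_p(1)$ and $\rho=O_p(\alpha)+o_p(n^{-1/4})$. Consequently
$$
\rho^2+n^{-1/4}\rho=o_p(\alpha+n^{-1/2}).\tag{3}
$$

Since $\rho=o_p(1)$, there is a deterministic sequence $\delta_n\to0$ with $\Pr(\rho>\delta_n)\to0$. By H4, $|W|^2=n+\sum_i(W_i-1)^2=O_p(n)$ and $\mathbb P_n^*-P=n^{-1}\sum_iW_iZ_i$. Lemma 1 therefore gives
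$$
(\mathbb P_n^*-P)(\hat\psi-\psi_0)=O_p(n^{-1/4}\rho).
$$
Combining this with H3, H1 and (3), we get
$$
\begin{aligned}
o_p(n^{-1/2})=\mathbb P_n^*\hat\psi
&=\mathbb P_n^*\psi_0+P\hat\psi+(\mathbb P_n^*-P)(\hat\psi-\psi_0)\\
&=\mathbb P_n^*\psi_0+A(\hat\theta^*-\theta_0)+o_p(\alpha+n^{-1/2}).
\end{aligned}\tag{4}
$$

Now $E\big[|\mathbb P_n^*\psi_0|^2\mid W\big]=n^{-2}|W|^2\operatorname{tr}B=O_p(1/n)$, so $\mathbb P_n^*\psi_0=O_p(n^{-1/2})$. Since $A$ is invertible, (4) yields $\alpha\le O_p(n^{-1/2})+o_p(1)\,\alpha$. This proves (a). Substituting (a) into (4) gives
$$
\sqrt n(\hat\theta^*-\theta_0)=-A^{-1}\sqrt n\,\mathbb P_n^*\psi_0+o_p(1).\tag{5}
$$

From H4 we have used only that the weights are nonnegative, sum to $n$ and satisfy $|W|=O_p(\sqrt n)$. The same argument therefore applies to $(\hat\theta,\hat\eta)$ with $W=(1,\dots,1)$, and gives
$$
\sqrt n(\hat\theta-\theta_0)=-A^{-1}\sqrt n\,\mathbb P_n\psi_0+o_p(1).\tag{6}
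$$
Subtracting (6) from (5) proves (b).

### 3.3 The conditional limit: proof of (c) and (d)

We use two textbook facts [14, Proposition 2.27 and Lemma 2.11].

- *Lindeberg's theorem.* Let $\xi_{n1},\dots,\xi_{nn}$ be independent centered random vectors. Suppose $\sum_i\operatorname{Cov}\xi_{ni}\to V$ and $\sum_iE|\xi_{ni}|^2\mathbf 1\{|\xi_{ni}|>\varepsilon\}\to0$ for every $\varepsilon>0$. Then $\sum_i\xi_{ni}\Rightarrow N(0,V)$.
- *Pólya's theorem.* Weak convergence in $\mathbb R^d$ to a law with a continuous distribution function implies uniform convergence of the distribution functions.

Put $a_i=(W_i-1)/(c\sqrt n)$ and $Y_i=-A^{-1}\psi_0(X_i)$. The $Y_i$ are i.i.d. and centered, with covariance $\Sigma$. By (b) and H4,
$$
T_n=\sum_ia_iY_i+o_p(1),\qquad \sum_ia_i=0,\qquad |a|=1+o_p(1),\qquad \max_i|a_i|=o_p(1).
$$
Let $a'$ and $T_n'$ be computed from the same data and an independent copy $W'$ of the weights.

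*The vectors $a$ and $a'$ are nearly orthogonal.* Put $b=a/|a|$, with $b=0$ if $a=0$, and define $b'$ likewise. By exchangeability, the $Eb_i^2$ have a common value $v\le1/n$. Since $\sum_jb_j=0$, we have $Eb_ib_j=-v/(n-1)$ for $i\ne j$. Hence
$$
E\langle b,b'\rangle^2=\sum_{i,j}(Eb_ib_j)^2=\frac{n^2v^2}{n-1}\le\frac1{n-1},
$$
and so $\langle a,a'\rangle=o_p(1)$.

*The two replicates are asymptotically independent.* Put $h=\max_i(a_i^2+a_i'^2)^{1/2}$. Every subsequence has a further subsequence along which, almost surely,
$$
|a|\to1,\qquad |a'|\to1,\qquad \langle a,a'\rangle\to0,\qquad h\to0.
$$
Fix such a realization of the weights. The vectors $(a_iY_i,a_i'Y_i)$ are then independent and centered, and their covariances sum to
$$
\begin{pmatrix}|a|^2\,\Sigma&\langle a,a'\rangle\Sigma\\ \langle a,a'\rangle\Sigma&|a'|^2\,\Sigma\end{pmatrix}
\longrightarrow\begin{pmatrix}\Sigma&0\\0&\Sigma\end{pmatrix}.
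$$
Their Lindeberg sum is at most $(|a|^2+|a'|^2)\,E|Y_1|^2\mathbf 1\{h|Y_1|>\varepsilon\}$, which tends to zero. Apply Lindeberg's theorem and integrate over the weights by bounded convergence. Since the initial subsequence was arbitrary,
$$
(T_n,T_n')\Rightarrow N(0,\Sigma)\otimes N(0,\Sigma).\tag{7}
$$

*Conclusion.* Let $F_n(x)=P_W(T_n\le x)$. Given the data, $T_n$ and $T_n'$ are i.i.d. Since $\Phi$ is continuous, (7) gives, for every $x$,
$$
E\big(F_n(x)-\Phi(x)\big)^2=\Pr(T_n\le x,\,T_n'\le x)-2\Phi(x)\Pr(T_n\le x)+\Phi(x)^2\to0 .
$$
Thus every subsequence has a further subsequence along which, almost surely, $F_n\to\Phi$ at all rational points. Along it $F_n$ converges weakly, and hence uniformly by Pólya's theorem. This proves (c).

Finally, (6) and the central limit theorem give $\sqrt n(\hat\theta-\theta_0)\Rightarrow N(0,\Sigma)$. Pólya's theorem and (c) now give (d). ∎

## 4. Comparison with the statement of Cheng and Huang

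### Stochastic orders

Cheng and Huang express orders conditionally on the data. For a random quantity $\Delta_n$, let $p_n(t)=P_W(|\Delta_n|\ge t)$. This variable lies in $[0,1]$ and has mean $\Pr(|\Delta_n|\ge t)$. So for every $u>0$,
$$
u\Pr(p_n(t)>u)\le\Pr(|\Delta_n|\ge t)\le u+\Pr(p_n(t)>u).
$$
Hence $o_p(1)$ is exactly their "$o_{P_W}(1)$ in $P_X$-probability". Likewise, $O_p(1)$ is equivalent to
$$
\lim_{t\to\infty}\limsup_{n\to\infty}\Pr(p_n(t)>u)=0\quad\text{for every }u>0.\tag{8}
$$
We take (8) as the meaning of "$O_{P_W}(1)$ in $P_X$-probability". This agrees with [3, (70)], which identifies that notion with $O_p(1)$.

The printed definition [3, (24)] is stronger than (8). For each $u$, it asks for one fixed $t$ with $\Pr(p_n(t)>u)\to0$. In the hypotheses this difference is harmless, since we use only (8).

In conclusion (a), however, the printed definition cannot be meant, because it would make (a) false. By (c), there is an $L$ such that $P_W(|cT_n|\le L)>1/2$ with probability tending to one. Take
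$$
\Delta_n=\sqrt n(\hat\theta^*-\theta_0)=cT_n+\sqrt n(\hat\theta-\theta_0).
$$
Then for every fixed $t$,
$$
\liminf_{n\to\infty}\Pr\big(p_n(t)>1/2\big)\ge\Pr\big(|N(0,\Sigma)|>t+L\big)>0 .
$$

### Their hypotheses imply ours

Take $\psi_{\theta,\eta}=\widetilde m(\theta,\eta)$.

**H1** consists of their centering assumption [3, (5)], their condition I and their condition S2.

**H2** follows from their condition S1. This states that for every $\delta_n\to0$, uniformly over $|\theta-\theta_0|\le\delta_n$ and $\|\eta-\eta_0\|\le\delta_n$,
$$
\mathbb G_n(\psi_{\theta_0,\eta}-\psi_0)=O_p(\|\eta-\eta_0\|),\qquad
\mathbb G_n(\psi_{\theta,\eta}-\psi_{\theta_0,\eta})=O_p(|\theta-\theta_0|).\tag{9}
$$
Add the two bounds and divide by $\rho(\theta,\eta)$. Remark 1 below discusses the uniformity.

**H3** has three parts. Consistency and the approximate estimating equations [3, (7) and (22)] are assumed in their theorem. Their nuisance estimators are the profile maximizers $\hat\eta=\hat\eta_{\hat\theta}$ and $\hat\eta^*=\hat\eta^*_{\hat\theta^*}$. For these, their conditions S3 and SB3 give
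$$
\|\tilde\eta-\eta_0\|=O_p(|\tilde\theta-\theta_0|\vee n^{-\gamma})\quad\text{with }\gamma>1/4,
$$
which implies the remaining part.

**H4** consists of their conditions W1, W2 and W5, together with $\max_iW_i=o_p(\sqrt n)$. Their condition W4 states that
$$
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\sup_{t\ge\lambda}t^2\Pr(W_1>t)=0 .
$$
It gives $\Pr(\max_iW_i>\varepsilon\sqrt n)\le n\Pr(W_1>\varepsilon\sqrt n)\to0$ for every $\varepsilon>0$.

Theorem 1 of [3] therefore follows.

### Remarks

**1. Uniformity in S1.** The second bound in (9) is printed in [3] without a supremum, although it is applied there at random points. Our deduction of their theorem does not depend on this reading, because their condition SB2 also implies the uniform bound.

To see this, work with one coordinate of $\psi$ at a time. SB2 says that the class $\mathcal D$ of gradients $\partial_\theta\psi_{\theta,\eta}$, over a neighbourhood of $(\theta_0,\eta_0)$, is Donsker. In particular $\|\mathbb G_n\|_{\mathcal D}=O_p(1)$. Fix $f=\psi_{\theta,\eta}-\psi_{\theta_0,\eta}$. For any finitely supported probability measure $Q$, the mean value theorem gives
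$$
|(\mathbb P_n-Q)f|\le|\theta-\theta_0|\,\|\mathbb P_n-Q\|_{\mathcal D}.
$$
Taking for $Q$ suitable realizations of empirical measures makes both $\|Q-P\|_{\mathcal D}$ and $|(Q-P)f|$ arbitrarily small. Hence $|\mathbb G_nf|\le|\theta-\theta_0|\,\|\mathbb G_n\|_{\mathcal D}$, which is the uniform bound.

**2. The class of weights is strictly larger.** Let $W_i=\omega_i/\bar\omega_n$, where the $\omega_i$ are i.i.d., positive and nondegenerate with finite variance, and $\bar\omega_n$ is their average. Then H4 holds with $c^2=\operatorname{Var}\omega_1/(E\omega_1)^2$.

Condition W3 of [3] also requires $\limsup_n\int_0^\infty\Pr(W_1\ge t)^{1/2}\,dt<\infty$. If $\Pr(\omega_1>t)=(t\log t)^{-2}$ for large $t$, the variance is finite but W3 fails, by Fatou's lemma. By contrast, the $L_{2,1}$ condition cannot be dropped from the general multiplier central limit theorem [7].

**3. Scope.** Lemma 1 is weaker than Lemma 2 of [3], and we do not claim the refined remainder rate in their Remark 3. Neither is part of their Theorem 1. As in that theorem, consistency and the nuisance rates are hypotheses.

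## References

[1] A. Bücher and I. Kojadinovic. A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. *J. Theoret. Probab.* 32 (2019). arXiv:1706.01031.

[2] G. Cheng. Moment consistency of the exchangeably weighted bootstrap for semiparametric M-estimation. *Scand. J. Statist.* 42 (2015). arXiv:1109.4204.

[3] G. Cheng and J. Z. Huang. Bootstrap consistency for general semiparametric M-estimation. *Ann. Statist.* 38 (2010), 2884–2915.

[4] L. Dümbgen, R. J. Samworth and D. Schuhmacher. Stochastic search for semiparametric linear regression models. arXiv:1106.3520 (2011).

[5] Q. Han and J. A. Wellner. Convergence rates of least squares regression estimators with heavy-tailed errors. *Ann. Statist.* 47 (2019). arXiv:1706.02410.

[6] W. Hoeffding. The large-sample power of tests based on permutations of observations. *Ann. Math. Statist.* 23 (1952), 169–192.

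[7] M. Ledoux and M. Talagrand. Conditions d'intégrabilité pour les multiplicateurs dans le TLC banachique. *Ann. Probab.* 14 (1986), 916–921.

[8] M. Ledoux and M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.

[9] Z. Lin and F. Han. Bootstrap consistency for general double/debiased machine learning estimators. arXiv:2604.17239 (2026).

[10] S. Ma and M. R. Kosorok. Robust semiparametric M-estimation and the weighted bootstrap. *J. Multivariate Anal.* 96 (2005), 190–217.

[11] D. M. Mason and M. A. Newton. A rank statistics approach to the consistency of a general bootstrap. *Ann. Statist.* 20 (1992), 1611–1624.

[12] J. Præstgaard and J. A. Wellner. Exchangeably weighted bootstraps of the general empirical process. *Ann. Probab.* 21 (1993), 2053–2086.

[13] Z. Tang and T. Westling. Consistency of the bootstrap for asymptotically linear estimators based on machine learning. arXiv:2404.03064 (2024).

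[14] A. W. van der Vaart. *Asymptotic Statistics.* Cambridge University Press, 1998.

[15] A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes.* Springer, 1996.

[16] J. A. Wellner and Y. Zhan. Bootstrapping Z-estimators. Technical report, Department of Statistics, University of Washington, 1996.
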